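\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\proofof}[1]{\noindent\textbf{#1.}}

\numberwithin{equation}{section}
\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
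\newtheorem{Cor}[Lem]{Corollary.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\newtheorem{Ex}[Lem]{Example.}

\begin{document}

\begin{center}
{\bfseries\Large Diffusion limits and recurrence of critical\\[2mm]
random grammars with context dependence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A random grammar is a Markov chain on finite words in which factors are rewritten at prescribed rates. We settle the critical case for non-degenerate grammars close to an irreducible context-free one. The perturbation may contain arbitrary context-dependent substitutions, insertions and deletions of finite range. The rescaled numbers of occurrences of all factors converge jointly to multiples of one squared Bessel process, whose dimension $\delta$ may be negative. The chain is positive recurrent for $\delta<0$, null recurrent for $0\le\delta\le2$ and transient for $\delta>2$. For $\delta<2$, hitting times have tails asymptotic to a constant times $t^{\delta/2-1}$, and an exponential Yaglom law holds.
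\end{abstract}

\section{Introduction}

Critical populations are well understood when individuals reproduce independently. Joffe and Spitzer \cite{JS} extended Kolmogorov's estimate and Yaglom's theorem to finitely many types. Wei and Winnicki \cite{WW} obtained a squared Bessel limit for one type with immigration. Diffusion limits on a ray were proved for multi-type processes by Joffe and M\'etivier \cite{JM} and, with immigration, by Isp\'any and Pap \cite{IP} and by Barczy and Pap \cite{BP}.

Malyshev \cite{M} introduced random grammars as a common extension of branching processes and one-dimensional particle systems. The individuals are the letters of a word, and their births, deaths and changes of type depend on their current neighbours. He constructed the dynamics of infinite words, and studied the long-time behaviour of context-free grammars and of small perturbations of independent dynamics; see also the survey \cite{Pe}. The context-free theory was developed further by Karpelevich et al.\ \cite{K} and Petrov \cite{Pv}. Gairat et al.\ \cite{G} classified strings that change only at an end. Toom \cite{T} and Rocha et al.\ \cite{RST} studied infinite systems of variable length.

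Such chains also describe DNA sequences. The model of Thorne et al.\ \cite{TKF} has insertions and deletions but no interaction. The models of B\'erard et al.\ \cite{BGP} and Falconnet et al.\ \cite{FGS} have interaction but no change of length. For growing words, Lou et al.\ \cite{Lou}, Elishco \cite{E} and Koram and Elishco \cite{KE} proved limit theorems for factor frequencies.

As far as we know, the critical case, where growth and erasure balance, has remained open for context-dependent grammars, even when the dependence is weak. There are two obstacles. First, no finite set of factor counts satisfies closed mean equations in general, so neither the critical parameters nor a Perron vector are explicit. Second, erasure brings distant letters into contact, and a local discrepancy between two words leaves a permanent trace in their expected lengths.

We solve the problem in a neighbourhood of every irreducible context-free grammar. We obtain the diffusion limit, the exact order of hitting-time tails with a Yaglom law, and the recurrence classification including both boundary cases. No monotonicity or reversibility is assumed. Strong context dependence is not covered.

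Sections \ref{S2} and \ref{S3} define the model and criticality. Section \ref{S4} states the results and Section \ref{S5} gives examples. In Section \ref{S6} we derive the results from the existence of a corrected length $h$ with asymptotically constant drift. The diffusion limit follows the scheme used for independent individuals in \cite{IP,BP}: one isolates a martingale in the Perron direction and uses the decay of the other directions to identify its variance. For recurrence we combine Lamperti's Lyapunov functions \cite{La} with perturbed test functions \cite{PSV}.

The main new step is the construction of $h$ in Appendices \ref{AA}--\ref{AC}. We measure a function by its mixed difference over four words with a common middle part. A coupling of the four words lets the middle part gain letters faster than critical fluctuations can erase them. Appendix \ref{AD} recalls a criterion for convergence to a diffusion.

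\section{Random grammars}\label{S2}

Let $\cA$ be a finite alphabet and $\cW$ the set of finite words, including the empty word $\emp$. The length of $w$ is $|w|$. For $u\ne\emp$, let $N_u(w)$ be the number of occurrences of $u$ as a factor, that is, a block of consecutive symbols, of $w$. For $f\in\RR^{\cA}$ put $|f|=\max_a|f(a)|$ and $\hat f=\sum_af(a)N_a$. For $F:\cW\to\RR$ put
\[
 \Lip F=\sup\{|F(xay)-F(xy)|:x,y\in\cW,\ a\in\cA\},
\]
and call $F$ Lipschitz if $\Lip F<\infty$. Fix an integer $R\ge2$ and two end markers $\lm,\rmk$.

\begin{Def}
A production is a rule of one of the forms
\[
 x\to y,\qquad \lm x\to\lm y,\qquad x\rmk\to y\rmk,\qquad \lm x\rmk\to\lm y\rmk\qquad(x,y\in\cW),
\]
with at most $R$ symbols on each side and at least one on the left. Productions of the first form are called interior. A grammar $q$ assigns a non-negative rate to each production. It defines a Markov chain $(W_t)_{t\ge0}$ on $\cW$: each occurrence in $\lm W_t\rmk$ of the left side of a production is replaced by the right side at the rate of that production.
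\end{Def}

We write $L$ for the generator and $P_t$ for the semigroup. The jump rate at $w$ is at most $C(1+|w|)$, and a jump changes the length by at most $R$. Comparison with a linear birth process gives
\begin{equation}\label{mom}
 \EE_w\sup_{s\le t}|W_s|^r\le C_{r,t}(1+|w|)^r,\qquad r\ge1.
\end{equation}
Thus there is no explosion, and Dynkin's formula and Kolmogorov's equations hold for functions of polynomial growth.

\begin{Def}
A grammar is context-free if every production of positive rate has a single symbol on its left side. It is then called irreducible if the matrix
\[
 B_{ab}=\sum_yq(a\to y)\bigl(N_b(y)-\mathbf 1_{\{a=b\}}\bigr),\qquad a,b\in\cA,
\]
is irreducible.
\end{Def}

The letter counts of a context-free grammar form a multi-type branching process, and the productions at the markers supply immigration.

\section{Classification of random grammars}\label{S3}

Throughout, $q^0$ is a fixed irreducible context-free grammar, with generator $L^0$, whose matrix $B$ has Perron root $0$. Let $v$ and $\xi$ be positive vectors with
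\[
 Bv=0,\qquad \xi^\top B=0,\qquad \min_av(a)=1,\qquad\langle\xi,v\rangle=1 .
\]
Then $\ee^{tB}\to v\xi^\top$ as $t\to\infty$. Put $\nu=\hat v$. For a grammar $q$, let $\eps$ be the $\ell^1$-distance between $q$ and $q^0$, and define
\[
 \alpha_t^+=\limsup_{|w|\to\infty}\frac{P_t\nu(w)}{\nu(w)},\qquad
 \alpha_t^-=\liminf_{|w|\to\infty}\frac{P_t\nu(w)}{\nu(w)} .
\]
Both lie in $[\ee^{-Ct},\ee^{Ct}]$, since $|L\nu|\le C(1+\nu)$. Applying $P_t$ to $P_s\nu\le(\alpha_s^++\eta)\nu+C$ shows that $\alpha^+$ is submultiplicative. Similarly, $\alpha^-$ is supermultiplicative. Hence $\lambda=\lim_{t\to\infty}t^{-1}\log\alpha_t^+$ exists, and
\begin{equation}\label{pin}
 \alpha_t^-\le\ee^{\lambda t}\le\alpha_t^+,\qquad t>0 .
\end{equation}
The value of $\lambda$ does not change if $\nu$ is replaced by the length.

\begin{Def}
The grammar $q$ is subcritical, critical or supercritical according as $\lambda<0$, $\lambda=0$ or $\lambda>0$.
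\end{Def}

All results below hold for $\eps<\eps_0$, where $\eps_0\in(0,1)$ depends only on $q^0$ and $R$. In particular, $\eps_0$ is so small that every production with positive rate in $q^0$ has positive rate in $q$.

The next statement shows that every small perturbation can be tuned to criticality with one parameter. For $s\ge0$, let $q_s$ be obtained from $q$ by adding $s$ to the rates of all productions $a\to aa$. For $s<0$, add $|s|$ to the rates of all $a\to\emp$ instead.

\begin{Pro}\label{surface}
If $\eps<\eps_0$ and $\lambda>0$, then $\alpha_t^->1$ for some $t$. In the ball $\{\eps<\eps_0\}$, the subcritical and the supercritical grammars form relatively open sets. If $\eps$ is small enough, there is exactly one $s$ with $|s|\le\eps_0/(2|\cA|)$ such that $q_s$ is critical, and $s=O(\eps)$.
\end{Pro}

The proof is in Appendix \ref{AC}.

\section{Convergence and recurrence results}\label{S4}

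We use the following non-degeneracy condition.
\begin{itemize}
\item[(A)] Some word $o$ is accessible from every word, and some interior production of positive rate changes the length.
\end{itemize}
If $q^0(a\to\emp)>0$ for some letter $a$, then (A) holds automatically with $o=\emp$, because a non-singular critical branching process dies out. Let $\tau$ be the hitting time of $o$, and let $\cC$ be the set of words accessible from $o$. This is the only closed communicating class.

\begin{Thm}\label{main}
Let $q$ be critical, with $\eps<\eps_0$, and assume {\rm(A)}. There exist $\beta\in\RR$, $\sigma>0$, a function $h$ comparable to $1+|w|$, and a shift-invariant probability measure on $\cA^{\ZZ}$ with cylinder probabilities $\pi_u$, such that the following holds. Start the chain from words $w_n$ with $h(w_n)/n\to x_0\in[0,\infty)$, and let
\begin{equation}\label{SDE}
 \dd\cX_t=\beta\,\dd t+\sigma\sqrt{\cX_t^+}\,\dd\mathcal B_t,\qquad \cX_0=x_0,
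\end{equation}
where $\mathcal B$ is a standard Brownian motion.
\begin{enumerate}
\item[\rm(i)] If $\beta\ge0$ and $\cC$ is infinite, then $(h(W_{nt})/n)_{t\ge0}$ converges weakly to $\cX$ in the Skorokhod space.
\item[\rm(ii)] If $x_0>0$, then $(h(W_{nt\wedge\tau})/n)_{t\ge0}$ converges weakly to $\cX$ stopped at its first zero, whatever the sign of $\beta$.
\item[\rm(iii)] For every non-empty word $u$ and $0<t_1<t_2$,
\[
 \frac1n\sup_{t_1\le t\le t_2}|N_u(W_{nt})-\pi_uh(W_{nt})|\to0\quad\text{in probability}.
\]
If $x_0=0$, one may take $t_1=0$.
\end{enumerate}
\end{Thm}

Thus the rescaled factor counts converge jointly to $(\pi_u\cX_t)_u$, and the rescaled length converges to $\cX_t$. Up to its first zero, and for all time if $\beta\ge0$, the process $4\cX/\sigma^2$ is a squared Bessel process of dimension $\delta$, where
\[
 \delta=\frac{4\beta}{\sigma^2},\qquad\text{and we put}\qquad \kappa=1-\frac\delta2 .
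\]

\begin{Thm}\label{KY}
Under the assumptions of Theorem \ref{main}, let $\delta<2$. For every word $w$, the limit $H(w)=\lim_{t\to\infty}t^\kappa\PP_w(\tau>t)$ exists and is finite, and
\[
 H(w)\sim\frac{(2h(w)/\sigma^2)^\kappa}{\Gamma(\kappa+1)}\qquad\text{as }|w|\to\infty .
\]
If $H(w)>0$, then, under $\PP_w(\,\cdot\mid\tau>t)$, the family $(N_u(W_t)/t)_u$ converges in law to $(\pi_uZ)_u$, where $Z$ is exponential with mean $\sigma^2/2$.
\end{Thm}

\begin{Thm}\label{class}
Let $\eps<\eps_0$, assume {\rm(A)}, and let $\cC$ be infinite. The chain on $\cC$ is
\[
 \begin{cases}
 \text{positive recurrent}&\text{if $\lambda<0$, or if $\lambda=0$ and $\delta<0$,}\\
 \text{null recurrent}&\text{if $\lambda=0$ and $0\le\delta\le2$,}\\
 \text{transient}&\text{if $\lambda>0$, or if $\lambda=0$ and $\delta>2$.}
 \end{cases}
\]
\end{Thm}

\begin{Rem}
If the Perron root of $B$ is $\gamma\ne0$, its Perron vector gives $L\nu=(\gamma+O(\eps))\nu+O(1)$. The first paragraph of the proof of Theorem \ref{class} then gives positive recurrence for $\gamma<0$ and transience for $\gamma>0$. So the classification covers a neighbourhood of every irreducible context-free grammar.
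\end{Rem}

\begin{Cor}
In Theorem \ref{main}, let $\beta>0$ and let $\cC$ be infinite. From any initial word, $|W_t|/t$ converges in law to the gamma distribution with shape $\delta/2$ and scale $\sigma^2/2$, and $N_u(W_t)/|W_t|\to\pi_u$ in probability.
\end{Cor}

\proofof{Proof} Apply (i) and (iii) with $x_0=0$. The variable $\cX_1$ has this gamma law and is therefore positive almost surely. \proofend

\section{Examples}\label{S5}

\begin{Ex}\label{ex1}
Let $q=q^0$, and rescale $\xi$ and $v$ so that $\sum_a\xi(a)=\langle\xi,v\rangle=1$. Then one may take $h=1+\nu$, and $\pi_a=\xi(a)$,
\[
 \beta=\sum_y\bigl(q(\lm\to\lm y)+q(\rmk\to y\rmk)\bigr)\nu(y),\qquad
 \sigma^2=\sum_{a,y}\xi(a)q(a\to y)(\nu(y)-v(a))^2 .
\]
Every $\delta\ge0$ occurs. Without immigration, $\kappa$ has Kolmogorov's value $1$.
\end{Ex}

\begin{Ex}
Context dependence changes the exponent even without immigration. This is visible with one letter, where the length is a birth and death chain. If $a\to aa$, $a\to\emp$ and $aa\to a$ have rates $1+\theta$, $1$ and $\theta$, then $\beta=\theta$, $\sigma^2=2+2\theta$ and $\kappa=1/(1+\theta)$. If $a\to aa$, $a\to\emp$ and $aa\to aaa$ have rates $1$, $1+\theta$ and $\theta$, then $\beta=-\theta$ and $\kappa=(1+2\theta)/(1+\theta)$. In the second case the critical population has finite mean extinction time. Exponents of this kind are known for size-dependent Galton--Watson processes \cite{H}.
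\end{Ex}

\begin{Ex}
Let $\cA=\{\mathsf A,\mathsf C,\mathsf G,\mathsf T\}$. One may take for $q^0$ any irreducible single-site substitution model, and add arbitrary rare neighbour-dependent substitutions, insertions and deletions. One may also take the model of \cite{TKF} with insertion and deletion rates both equal to $\gamma$. There Example \ref{ex1} gives $\beta=\gamma$ and $\sigma^2=2\gamma$, which is the boundary case $\delta=2$.
\end{Ex}

\section{Proofs of Theorems \ref{main}--\ref{class}}\label{S6}

The next proposition, proved in Appendix \ref{AC}, defines $h$, $\beta$, $\sigma$ and $\pi$.

\begin{Pro}\label{key}
Let $q$ be critical and $\eps<\eps_0$.
\begin{enumerate}
\item[\rm(i)] There are $h:\cW\to[1,\infty)$ and $\beta\in\RR$ with $Lh=\beta+O(h^{-3})$. Inserting a letter anywhere increases $h$ by an amount between two positive constants.
\item[\rm(ii)] Put $V=L(h^2)-2hLh$. There are $\sigma^2\ge0$ and a Lipschitz function $\Phi$ with $L\Phi=V-\sigma^2h+O(1)$. Under {\rm(A)}, $\sigma^2>0$.
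\item[\rm(iii)] There is a shift-invariant probability measure with cylinder probabilities $\pi_u$ such that, for all $u$ and $\eta>0$, one has $|P_t(N_u-\pi_uh)|\le\eta h+C$ for some $t>0$ and $C<\infty$.
\end{enumerate}
\end{Pro}

\noindent\textbf{Lyapunov functions.} Let $q$ be critical and assume (A). Put $\varphi(x)=x^s$ if $s\ne0$ and $\varphi(x)=\log x$ if $s=0$, and define
\[
 \Psi_s=\varphi(h)-\tfrac12\varphi''(h)\Phi=\varphi(h)+O(h^{s-1}).
\]
The jumps of $h$ and $\Phi$ are bounded, the jump rate and $\Phi$ are $O(h)$, and $Lh$ is bounded. Taylor's formula gives $L\varphi''(h)=O(h^{s-3})$ and
\[
 L\varphi(h)=\beta\varphi'(h)+\tfrac12\varphi''(h)V+O(h^{s-2}),\qquad
 L(\varphi''(h)\Phi)=\varphi''(h)L\Phi+O(h^{s-2}).
\]
Therefore
\begin{equation}\label{Lyap}
 L\Psi_s=\frac{\sigma^2}2s(s-\kappa)h^{s-1}+O(h^{s-2})\quad(s\ne0),\qquad
 L\Psi_0=-\frac{\sigma^2\kappa}{2h}+O(h^{-2}).
\end{equation}

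By (A), the expected time spent in a given finite set before $\tau$ is bounded uniformly in the initial word. If $0<s<\kappa$, then $L\Psi_s\le-ch^{s-1}$ outside a finite set, and $\Psi_s\ge h^s/2-C$. Dynkin's formula, stopped at $\tau$ and on reaching $\{h\ge r\}$, yields
\begin{equation}\label{green}
 \EE_w\int_0^\tau h(W_t)^{s-1}\,\dd t\le Ch(w)^s,\qquad
 \PP_w\Bigl(\sup_{t<\tau}h(W_t)\ge r\Bigr)\le C\Bigl(\frac{h(w)}r\Bigr)^s .
\end{equation}
If also $s\le1$, then the integral is at least $t^s$ whenever $\tau>t$ and $h$ stays below $t$ until $\tau$. Hence
\begin{equation}\label{tail}
 \PP_w(\tau>t)\le C(h(w)/t)^s,\qquad 0<s<\kappa\wedge1 .
\end{equation}

\proofof{Proof of Theorem \ref{KY}}
Put $\theta=\sigma^2/2$ and $m_r(t)=\EE_w[h(W_t)^r;\tau>t]$. For $r>0$, Dynkin's formula gives
\begin{equation}\label{dyn}
 m_r(t)+O(m_{r-1}(t))=\Psi_r(w)-\Psi_r(o)\PP_w(\tau\le t)+\EE_w\int_0^{t\wedge\tau}L\Psi_r(W_{t'})\,\dd t' .
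\end{equation}
Take $r=\kappa$ and $s\in((\kappa-1)^+,\kappa)$. Then $|L\Psi_\kappa|\le Ch^{s-1}$. By \eqref{green}, the right side of \eqref{dyn} converges to a limit $H_0(w)=h(w)^\kappa+O(h(w)^s)$. Moreover, $m_{\kappa-1}\le\eta m_\kappa+C_\eta\PP_w(\tau>t)$ for every $\eta>0$. So \eqref{tail} gives $m_\kappa(t)\to H_0(w)$ and $m_{\kappa-1}(t)\to0$. Induction on $j$ in \eqref{dyn}, using \eqref{Lyap}, now shows that
\[
 t^{-j}m_{\kappa+j}(t)\to H_0(w)\,\theta^j(\kappa+1)\cdots(\kappa+j),\qquad j=0,1,\dots
\]
By the method of moments, the measures $t^\kappa x^\kappa\PP_w(h(W_t)/t\in\dd x,\tau>t)$ converge weakly to $H_0(w)$ times the gamma law with shape $\kappa+1$ and scale $\theta$. With $H(w)=H_0(w)\theta^{-\kappa}/\Gamma(\kappa+1)$, this gives
\begin{equation}\label{vague}
 t^\kappa\PP_w(h(W_t)>xt,\ \tau>t)\to H(w)\ee^{-x/\theta},\qquad x>0 .
\end{equation}

Put $U(t)=t^\kappa\PP_w(\tau>t)$. By \eqref{vague}, $\liminf U\ge H(w)$. For $\gamma,x>0$ and $s$ as in \eqref{tail}, the Markov property at time $t$ gives
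\[
 U((1+\gamma)t)\le(1+\gamma)^\kappa\bigl[H(w)+o(1)+C(x/\gamma)^sU(t)\bigr].
\]
For small $x$ the coefficient of $U(t)$ is less than $1$, so $U$ is bounded. Take upper limits, and let $x\to0$ and then $\gamma\to0$. This gives $U(t)\to H(w)$.

If $H(w)>0$, then \eqref{vague} shows that the conditional law of $h(W_t)/t$ converges to that of $Z$. Let $F=N_u-\pi_uh$, and choose $t_0$ with $|P_{t_0}F|\le\eta h+C$. Conditionally on $\tau>t-t_0$, the variables $h(W_{t-t_0})/t$ are tight. By Lemma \ref{basic}(ii), $(F(W_t)-P_{t_0}F(W_{t-t_0}))/t$ then tends to $0$ in conditional probability. Since $\PP_w(\tau>t)/\PP_w(\tau>t-t_0)\to1$ and $\eta$ is arbitrary, $F(W_t)/t\to0$ in probability given $\tau>t$. \proofend

\proofof{Proof of Theorem \ref{class}}
If $\lambda<0$, then $P_t\nu\le\nu/2+C$ for some $t$. The laws of $W_{kt}$ are then tight, which implies positive recurrence. If $\lambda>0$, Proposition \ref{surface} gives $t,c>0$ with $P_t\nu\ge(1+2c)\nu$ on long words. For such words, Lemma \ref{basic}(ii) gives
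\[
 \PP_w\bigl(\nu(W_t)<(1+c)\nu(w)\bigr)\le C\nu(w)^{-2}.
\]
These bounds are summable along a geometrically growing sequence. So, from a long word, $\nu(W_{kt})\to\infty$ with positive probability, and the chain is transient.

Now let $\lambda=0$. If $\kappa<0$, take $s\in(\kappa,0)$. Outside a finite set, $\Psi_s$ is positive and $L\Psi_s\le0$, and $\Psi_s\to0$ at infinity. Optional stopping gives transience.

If $\kappa>0$, Theorem \ref{KY} gives recurrence. It also shows that $\EE_w\tau<\infty$ for all $w\in\cC$ exactly when $\kappa>1$.

If $\kappa=0$, then $\Psi_0-\Psi_{-1/2}$ tends to infinity, and $L(\Psi_0-\Psi_{-1/2})\le0$ outside a finite set by \eqref{Lyap}. So the chain is recurrent. Here $\beta>0$, so $Lh>0$ outside a finite set, and $m_1(t)\ge h(w)-C\ge1$ for a long word $w\in\cC$. Suppose that $\EE_w\tau<\infty$. Then $m_1$ is bounded, because $Lh$ is, and $L(h^2)\le Ch$ gives $m_2(t)=O(1+t)$. Hence $\PP_w(\tau>t)\ge m_1(t)^2/m_2(t)\ge c/(1+t)$, a contradiction. \proofend

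\proofof{Proof of Theorem \ref{main}}
Write
\[
 Z^n_t=\frac{h(W_{nt})}n=Z_0^n+\int_0^tLh(W_{ns})\,\dd s+\mathcal M^n_t,\qquad
 \langle\mathcal M^n\rangle_t=\frac1{n^2}\int_0^{nt}V(W_s)\,\dd s .
\]
The martingale $\mathcal M^n$ has jumps $O(1/n)$. Since $Lh$ is bounded and $V\le Ch$, we have $\EE Z^n_t\le Z^n_0+Ct$, and Doob's inequality shows that $\sup_{t\le t_2}Z_t^n$ is tight. The martingale $\Phi(W_t)-\Phi(W_0)-\int_0^tL\Phi(W_s)\,\dd s$ has second moment $O(n^2)$ at time $nt_2$. So Proposition \ref{key}(ii) and Doob's inequality give
\begin{equation}\label{bracket}
 \sup_{t\le t_2}\Bigl|\langle\mathcal M^n\rangle_t-\sigma^2\int_0^tZ^n_s\,\dd s\Bigr|\to0\quad\text{in probability}.
\end{equation}

(i) By Theorem \ref{class}, no word is positive recurrent. The expected time spent in a finite set up to time $nt_2$ is therefore $o(n)$. By the strong Markov property, this is uniform in the initial word. As $Lh\to\beta$ at infinity, the drift of $Z^n$ converges to $\beta t$ in probability, uniformly on $[0,t_2]$. Theorem \ref{EK} applies.

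(ii) Fix $\eta\in(0,x_0)$. When $Z^n$ first enters $[0,\eta]$, continue it by a solution of the equation in \eqref{SDE} started from its current value. Before that time, $Lh-\beta=O((\eta n)^{-3})$. By \eqref{bracket} and Theorem \ref{EK}, the modified process converges to $\cX$. The diffusion is non-degenerate at $\eta$, so $Z^n$ stopped on entering $[0,\eta]$ converges to $\cX$ stopped at $\eta$.

If $\delta\ge2$, then $\cX$ never hits $0$, and we let $\eta\to0$. If $\delta<2$, then by \eqref{green} the probability that $Z^n$ goes from $[0,\eta]$ to $[\sqrt\eta,\infty)$ before time $\tau/n$ is $O(\eta^{s/2})$. So we may again let $\eta\to0$.

(iii) Let $F=N_u-\pi_uh$. Fix $r,\eta>0$, and choose $t_0$ with $|P_{t_0}F|\le\eta h+C$. For each of the $O(n^{3/2})$ points $s\in n^{-1/2}\ZZ\cap[0,nt_2]$, Lemma \ref{basic}(ii) gives
\[
 \PP\bigl(h(W_s)\le rn,\ |F(W_{s+t_0})-P_{t_0}F(W_s)|>\eta n\bigr)=O(n^{-2}).
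\]
While $h\le rn$, the number of jumps in $[s+t_0,s+t_0+n^{-1/2}]$ is dominated by a Poisson variable of mean $O(\sqrt n)$. It exceeds $\eta n$ with exponentially small probability. Hence, outside an event of probability $o(1)$, the bound $\sup_{t\le t_2}Z^n_t\le r$ implies
\[
 \sup_{t_0\le t\le nt_2}|F(W_t)|\le(r+1+2R\Lip F)\eta n+C .
\]
Let $n\to\infty$, $\eta\to0$ and $r\to\infty$, in this order. If $x_0=0$, then \eqref{mom} handles the interval $[0,t_0]$. \proofend

\appendix
\bigskip
\noindent{\bf\Large Appendices}

\section{Suffixes in context-free grammars}\label{AA}

Let $W^0$ be the chain of $q^0$ with the productions at the markers switched off. We use the following theorem \cite{JS}, see also \cite[Section V.5]{AN}. Consider a critical, positively regular, non-singular multi-type Galton--Watson process with finite second moments, started from one individual. Its probability of survival to time $n$ is asymptotic to a positive multiple of $1/n$. Given survival, its size divided by $n$ converges in law to an exponential variable.

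\begin{Lem}\label{suffix}
Let $K,\rho>0$. For every large integer $T$ there is $n_0$ such that the laws of $W^0_T$, started from any two words of length $n_0$, can be coupled to have a common suffix of length at least $KT$ with probability at least $1-\rho$.
\end{Lem}

\proofof{Proof}
Suppose first that $q^0(a\to\emp)=0$ for all $a$. Then $B\mathbf 1\ge0$ and $\langle\xi,B\mathbf 1\rangle=0$, so every interior production of positive rate replaces a letter by a letter. The letters are independent copies of a finite irreducible chain. With $n_0=\lceil KT\rceil$, the two words can be made equal with probability $1-O(T\ee^{-cT})$.

Otherwise the theorem above applies to the letter counts at integer times. Let $\mu_n^a$ be the law of $W_n^0$ started from the letter $a$, restricted to non-empty words. Its mass is of exact order $1/n$. Fix an integer $s$. The expected number of pairs of letters of $W^0_s$ that both have descendants at time $n+s$ is $O(n^{-2})$. Thus, in total variation,
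\[
 \Bigl\|\mu^a_{n+s}-\sum_b(\ee^{sB})_{ab}\,\mu^b_n\Bigr\|=O(n^{-2}).
\]
Since $(\ee^{sB})_{ab}\to v(a)\xi(b)$, letting $n\to\infty$ and then $s\to\infty$ gives
\[
 n\,\bigl\|\mu_n^a/v(a)-\mu_n^{b}/v(b)\bigr\|\to0,\qquad a,b\in\cA .
\]
So the normalized laws $\bar\mu_n^a$ satisfy $\|\bar\mu^a_n-\bar\mu^b_n\|\to0$.

By the exponential limit, there is $J$ with the following property for all large $T$: any $J$ independent words with laws among the $\bar\mu_T^a$ have total length at least $KT$ with probability at least $1-\rho/3$. Take $T$ so large that also $J\max_{a,b}\|\bar\mu^a_T-\bar\mu_T^b\|\le\rho/3$.

The word $W_T^0$ is a concatenation of independent pieces, one for each initial letter. Choose $n_0$ so that both words have at least $J$ non-empty pieces with probability at least $1-\rho/3$. Given which pieces are non-empty, couple the last $J$ non-empty pieces of the two words optimally, pair by pair. \proofend

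\section{A coupling of four words}\label{AB}

In the appendices, constants are uniform over $\eps\le1$, and constants $C_t$ are bounded for bounded $t$. For a quintuple of words $Q=(x,x',m,y,y')$ put
\[
 \Delta F(Q)=F(xmy)-F(xmy')-F(x'my)+F(x'my').
\]
Define
\[
 \omega_F(m)=\sup_{x,x',y,y'}|\Delta F(Q)|,\qquad D(F)=\omega_F(\emp),\qquad
 \|F\|_p=\Lip F+\sup_m(1+|m|)^p\omega_F(m),
\]
and let $\cF_p=\{F:\|F\|_p<\infty\}$. These quantities ignore additive constants, and $\omega_F\le D(F)$. Using $|F(xy)-F(x)-F(y)+F(\emp)|\le D(F)$ three times gives
\begin{equation}\label{lin}
 \Lip(F-\hat f)\le3D(F),\qquad\text{where }f(a)=F(a)-F(\emp).
\end{equation}

Call $F$ local if it is a finite linear combination of factor counts of $\lm w\rmk$. Then $\omega_F$ is bounded and vanishes on long words, so $F\in\cF_p$ for all $p$. If $F$ is local, so is $LF$.

\begin{Lem}\label{basic}
For Lipschitz $F$ and any $f\in\RR^{\cA}$,
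\begin{enumerate}
\item[\rm(i)] $\Lip(P_tF)\le C_t\Lip F$;
\item[\rm(ii)] $\EE_w|F(W_t)-P_tF(w)|^4\le C_t(\Lip F)^4(1+|w|)^2$;
\item[\rm(iii)] $\Lip(P_tF-\widehat{\ee^{tB}f})\le C_t\bigl(\Lip(F-\hat f)+\eps|f|\bigr)$.
\end{enumerate}
\end{Lem}

\proofof{Proof}
(i) Couple two marked words in the form $xuy$ and $xu'y$, initially with $|u|+|u'|=1$. Occurrences inside $x$ or inside $y$ are rewritten jointly. Any other occurrence is rewritten in its own word only, after the letters of $x$ and $y$ that it covers have been moved into both $u$ and $u'$. Such moves have total rate at most $C(1+|u|+|u'|)$, and each increases $|u|+|u'|$ by at most $3R$. So the mean of $|u|+|u'|$ at time $t$ is at most $C_t$.

(ii) By (i), the martingale $P_{t-s}F(W_s)$, $s\le t$, has quadratic variation at most $C_t(\Lip F)^2$ times the number of jumps. By \eqref{mom}, that number has second moment at most $C_t(1+|w|)^2$. Apply the Burkholder--Davis--Gundy inequality.

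(iii) Since $L^0\hat f-\widehat{Bf}$ is constant,
\[
 P_t\hat f-\widehat{\ee^{tB}f}=\int_0^tP_s(L-L^0)\widehat{\ee^{(t-s)B}f}\,\dd s+\text{const}.
\]
The function to which $P_s$ is applied is local, with Lipschitz constant at most $C_t\eps|f|$. Apply (i) to it and to $F-\hat f$. \proofend

We now define a Markov chain $Q_t=(X_t,X'_t,M_t,Y_t,Y'_t)$. Attach $\lm$ to the left pieces $x,x'$ and $\rmk$ to the right pieces $y,y'$. The moves, each at the rate of its production, are as follows.
\begin{itemize}
\item An occurrence inside one of the five pieces is rewritten in that piece.
\item For an occurrence in $xm$ meeting both $x$ and $m$, the covered prefix of $m$ is removed from $m$ and appended to both $x$ and $x'$. The occurrence is then rewritten in $x$. The same is done for $x'm$, and symmetrically for $my$ and $my'$. These are the left and right \emph{junction moves}.
\item Occurrences meeting both a left and a right piece are suppressed. They exist only if $|m|<R$.
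\end{itemize}
Each of the four words evolves according to $q$, apart from the suppressed occurrences. Productions with at least two symbols on the left have total rate at most $\eps$. So junction moves on each side have total rate at most $2R\eps$, and the generator $\cG$ satisfies
\begin{equation}\label{gen}
 |\cG\Delta F-\Delta LF|\le C\eps\Lip F\,\mathbf 1_{\{|m|<R\}},\qquad
 |\cG[F(m)]-LF(m)|\le C\Lip F .
\end{equation}
The second bound holds because only junction moves and marker productions contribute to the difference.

The middle word has bounded jumps in length, at rate $O(1+|m|)$. Hence $\cG(1+|m|)^{-p}\le C_p(1+|m|)^{-p}$, and
\begin{equation}\label{crude}
 \EE(1+|M_t|)^{-p}\le C_{p,t}(1+|m|)^{-p}.
\end{equation}
Apply Dynkin's formula to $\Delta P_{t-s}F(Q_s)$. By \eqref{gen}, \eqref{crude} and Lemma \ref{basic}(i),
\begin{equation}\label{duh}
 |\Delta P_tF(Q)-\EE\Delta F(Q_t)|\le C_{p,t}\,\eps\Lip F\,(1+|m|)^{-p}.
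\end{equation}
In particular,
\begin{equation}\label{bdd}
 \|P_tF\|_p\le C_{p,t}\|F\|_p,\qquad D(P_tF)\le D(F)+C_t\eps\Lip F .
\end{equation}

Call $F$ a \emph{prefix function} if it is bounded and $\sup_y|F(my)-F(m)|\to0$ as $|m|\to\infty$. Taking $x=y'=\emp$ and $|x'|\to\infty$ in $\Delta F$ shows that then
\begin{equation}\label{prefix}
 |F(my)-F(m)|\le\omega_F(m).
\end{equation}
The operator $P_t$ preserves prefix functions. Indeed, start from $(\emp,\emp,m,y,\emp)$. Dynkin's formula for each of the two words gives
\[
 |P_tF(my)-P_tF(m)|\le\EE|F(X_tM_tY_t)-F(X_tM_tY'_t)|+C\sup|F|\int_0^t\PP(|M_s|<R)\,\dd s ,
\]
and by \eqref{crude} this tends to $0$ uniformly in $y$.

Given $T>0$ and a word $z$, define
\[
 SF(w)=P_TF(zw)-P_TF(z).
\]
The word $z$ provides a reserve of letters on the left. If $F$ is Lipschitz, then so is $SF$, and $S^kF-P_{kT}F$ is bounded for each $k$. Call $g$ \emph{admissible} if
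\[
 g(\emp)=0,\qquad\sup_{s\le T}\Lip(P_sg-\nu)\le\tfrac12,\qquad D(P_Tg)\le1 .
\]
In that case inserting a letter increases each of $P_sg$, $s\le T$, and $Sg$ by an amount in $[\frac12,|v|+\frac12]$.

\begin{Lem}\label{step}
One can choose $T$, $z$ and $\Lambda\ge1$, depending only on $q^0$ and $R$, such that $|\ee^{TB}f|\le|f|/2$ whenever $\langle\xi,f\rangle=0$, and such that the following holds for small $\eps$. For each quintuple $Q$ with middle word $m$ there is a random word $M^+$ satisfying
\begin{align}
 |\Delta SF(Q)|&\le\EE\omega_F(M^+)+C\eps\Lip F\,(1+|m|)^{-5},\label{stepa}\\
 \EE\bigl(j+\Lambda+g(M^+)\bigr)^{-p}&\le\bigl(j+1+\Lambda+Sg(m)\bigr)^{-p}\label{stepb}
\end{align}
for all Lipschitz $F$, all admissible $g$, all $j\ge0$ and $p\in\{2,3,4,5\}$.
\end{Lem}

\proofof{Proof}
\emph{Step 1: fluctuations of the middle word.} For admissible $g$ and $\gamma\ge1$ put
\[
 U_s=\gamma+C_0s+P_{T-s}g(M_s)-P_{T-s}g(\emp),\qquad 0\le s\le T .
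\]
Then $U_s\ge1+|M_s|/2$. The jumps of $U$ are at most $C$ in size and occur at rate at most $CU_s$. By \eqref{gen} and $|LP_{T-s}g(\emp)|\le C$, the drift of $U$ is at least $C_0-C$. By admissibility, these constants do not depend on $T$, $g$ or $\gamma$.

For $2\le r\le12$, Taylor's formula bounds the drift of $U^{-r}$ by $(C-r(C_0-C))U^{-r-1}$. Fix an integer $C_0\ge4$ that makes this negative. Then
\begin{equation}\label{super}
 \EE\bigl(\gamma+C_0T+g(M_T)\bigr)^{-r}\le\bigl(\gamma+P_Tg(m)-P_Tg(\emp)\bigr)^{-r}.
\end{equation}

\emph{Step 2: lengthening the middle word.} Put $\rho=2^{-28}$. Apply Lemma \ref{suffix} with $K=4C_0$ and $\rho/2$, taking $T$ large enough for the contraction of $\ee^{TB}$ as well. Let $\Lambda=4C_0T\ge16$, and let $z$ be any word of length $n_0$. Start the chain from $Q_0=(zx,zx',m,y,y')$, so that $\Delta SF(Q)=\Delta P_TF(Q_0)$.

Generate the left junction moves by thinning a Poisson process of rate $2R\eps$, independent of the clocks of the other moves. Let $E$ be the event that it has no point in $[0,T]$. Given $E$, the pieces $X$ and $X'$ evolve autonomously and independently of $(M,Y,Y')$. Now $\Delta F$ is the difference of a function of $(x,m,y,y')$ and a function of $(x',m,y,y')$. So on $E$ we may replace $(X_T,X'_T)$ by any coupling of its two conditional marginals, independent of $(M,Y,Y')$. This changes neither $\EE\Delta F(Q_T)$ nor the law of $M_T$.

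Given $E$, couple the descendants of the last $n_0$ letters of $X_0$ with the chain $W^0$ started from these letters. The first discrepancy occurs at rate at most $C\eps(1+|W^0_s|)$. So $X_T$ ends with $W^0_T$ with probability at least $1-C_{T,n_0}\eps$. The same holds for $X'$.

By Lemma \ref{suffix}, for small $\eps$ we can therefore arrange that $X_T$ and $X'_T$ have a common suffix of length $\Lambda$, outside an event of total probability at most $\rho$. Let $M^+$ be this suffix followed by $M_T$; on the exceptional event let $M^+=M_T$. Then $|\Delta F(Q_T)|\le\omega_F(M^+)$, and \eqref{duh} gives \eqref{stepa}.

\emph{Step 3: the gain exceeds the loss.} Put
\[
 Z=j+\Lambda+g(M_T),\qquad Z_0=j+\Lambda+P_Tg(m)-P_Tg(\emp).
\]
Both are at least $\Lambda$. Using \eqref{super} with $\gamma=j+5\Lambda/4$ and with $\gamma=j+\Lambda$, we get
\[
 \EE(Z+\Lambda/2)^{-p}\le(Z_0+\Lambda/4)^{-p},\qquad \EE Z^{-2p-2}\le(2/Z_0)^{2p+2}.
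\]
Off the exceptional event, $g(M^+)\ge g(M_T)+\Lambda/2$. Also $Z^{-p}-(Z+\Lambda/2)^{-p}\le\frac12p\Lambda Z^{-p-1}$. By the Cauchy--Schwarz inequality, the left side of \eqref{stepb} is at most
\[
 (Z_0+\Lambda/4)^{-p}+p\Lambda2^p\sqrt\rho\,Z_0^{-p-1}
 \le(Z_0+\Lambda/4)^{-p}+\frac{p\Lambda}8(2Z_0)^{-p-1}\le(Z_0+2)^{-p}.
\]
The last step uses the mean value theorem and $\Lambda/4-2\ge\Lambda/8$. Finally, $D(P_Tg)\le1$ gives $j+1+\Lambda+Sg(m)\le Z_0+2$. \proofend

\section{Perron--Frobenius theory for random grammars}\label{AC}

Fix $T$, $z$ and $\Lambda$ as in Lemma \ref{step}, and let $p\in\{2,3,4,5\}$. The constants in Lemmas \ref{iter}--\ref{decay} depend only on $q^0$ and $R$. We decrease $\eps_0$ finitely many times.

Put $g_k=S^k\nu$. For $F\in\cF_p$ write
\[
 F_k=S^kF,\quad \ell_k=\Lip F_k,\quad f_k(a)=F_k(a)-F_k(\emp),\quad c_k=\langle\xi,f_k\rangle,\quad A=\|F-c_0\nu\|_p .
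\]
Then $A\le C\|F\|_p$, and $A=0$ if $F=\nu$.

\begin{Lem}\label{iter}
If $g_0,\dots,g_{k-1}$ are admissible, then
\begin{align}
 \omega_{F_k}(m)&\le CA(1+k+|m|)^{-p}+C\eps\sum_{i<k}\ell_i\,(k-i+|m|)^{-p},\label{it1}\\
 \Lip(F_k-c_k\nu)&\le CA(1+k)^{-p}+C\eps\sum_{i<k}\ell_i\,(k-i)^{-p}.\label{it2}
\end{align}
\end{Lem}

\proofof{Proof}
For $n\le k$ we have $|m|/2\le g_n(m)\le(|v|+\frac12)|m|$. We claim that, for $n\le k$,
\[
 \omega_{F_n}(m)\le C_1A\bigl(n+\Lambda+g_n(m)\bigr)^{-p}+C_1\eps\sum_{i<n}\ell_i\bigl(n-1-i+\Lambda+g_n(m)\bigr)^{-p}.
\]
For $n=0$ this holds because $\omega_F=\omega_{F-c_0\nu}$. To pass from $n$ to $n+1$, insert the bound into \eqref{stepa} and apply \eqref{stepb}, with $g=g_n$, to each term. The existing coefficients do not change, and the error in \eqref{stepa} gives the new term $i=n$. This proves the claim and \eqref{it1}.

By \eqref{lin} and Lemma \ref{basic}(iii), $|f_{n+1}-\ee^{TB}f_n|\le C(D(F_n)+\eps\ell_n)$. So $f_n^\perp=f_n-c_nv$ satisfies
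\[
 |f_{n+1}^\perp|\le\tfrac12|f_n^\perp|+C(D(F_n)+\eps\ell_n),\qquad |f_0^\perp|\le A .
\]
Iterate this, and bound $D(F_n)$ by \eqref{it1} with $m=\emp$. The convolution of $2^{-n}$ with $(1+n)^{-p}$ is $O((1+n)^{-p})$. Since $\Lip(F_k-c_k\nu)\le|f_k^\perp|+3D(F_k)$, we obtain \eqref{it2}. \proofend

\begin{Lem}\label{boot}
If $\eps<\eps_0$ and $\alpha_t^-\le1\le\alpha_t^+$ for all $t$, then every $g_k$ is admissible and $\lambda=0$. By \eqref{pin}, this applies to every critical grammar with $\eps<\eps_0$.
\end{Lem}

\proofof{Proof}
Let $k\ge0$, and suppose that $g_i$ is admissible for all $i<k$. Apply Lemma \ref{iter} to $F=\nu$. Here $A=0$ and $\ell_i\le|v|+\frac12$ for $i<k$, so
\[
 D(g_k)\le C\eps,\qquad\Lip(g_k-c_k\nu)\le C\eps .
\]
As $g_k-P_{kT}\nu$ is bounded, both $\alpha^+_{kT}$ and $\alpha^-_{kT}$ lie within $C\eps$ of $c_k$. The hypothesis forces $|c_k-1|\le C\eps$, and hence $\Lip(g_k-\nu)\le C\eps$.

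Lemma \ref{basic}(iii) with $f=v$, together with \eqref{bdd}, now gives
\[
 \sup_{s\le T}\Lip(P_sg_k-\nu)\le C\eps,\qquad D(P_Tg_k)\le C\eps .
\]
The constant does not depend on $k$, so $g_k$ is admissible if $\eps_0$ is small. This completes the induction. Since $|\alpha^+_{kT}-1|\le C\eps$ for all $k$, we have $\lambda=0$. \proofend

\begin{Lem}\label{decay}
Let $q$ be critical, $\eps<\eps_0$ and $F\in\cF_p$. There is a number $c(F)$ between the lower and upper limits of $F/\nu$ at infinity such that $\bar F=F-F(\emp)-c(F)\nu$ satisfies
\[
 \Lip(S^k\bar F)\le C\|F\|_p(1+k)^{-p},\qquad
 \sum_{k\ge0}\omega_{S^k\bar F}(m)\le C\|F\|_p(1+|m|)^{1-p}.
\]
\end{Lem}

\proofof{Proof}
If $F_k-\gamma g_k$ is bounded above, or below, then so is $F_{k+1}-\gamma g_{k+1}$. Hence the compact intervals $[\liminf F_k/g_k,\ \limsup F_k/g_k]$ decrease in $k$. Choose $c(F)$ in their intersection. Then $|c(F)|\le\Lip F$.

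Replace $F$ by $\bar F$. Now $\liminf F_k/\nu\le0\le\limsup F_k/\nu$ for every $k$. This implies $|c_k|\le\Lip(F_k-c_k\nu)$, so \eqref{it2} gives
\[
 \ell_k\le C\|F\|_p(1+k)^{-p}+C\eps\sum_{i<k}\ell_i(k-i)^{-p}.
\]
Since $\sum_{i<k}(1+i)^{-p}(k-i)^{-p}\le C(1+k)^{-p}$, induction proves the first bound for small $\eps_0$. Summing \eqref{it1} over $k$ proves the second. \proofend

\begin{Lem}\label{poisson}
Let $q$ be critical and $\eps<\eps_0$.
\begin{enumerate}
\item[\rm(i)] For $F\in\cF_2$ there is a Lipschitz $\Phi$ with $L\Phi=F-c(F)\nu+O(1)$.
\item[\rm(ii)] For $F\in\cF_5$ there are $b\in\RR$ and $\Phi$ with $\|\Phi\|_3\le C\|F\|_5$ and
\[
 L\Phi(w)=F(w)-c(F)\nu(w)-b+O((1+|w|)^{-3}).
\]
Here $C$ depends only on $q^0$ and $R$.
\end{enumerate}
\end{Lem}

\proofof{Proof}
Let $F\in\cF_p$ and $G=\sum_{k\ge0}S^k\bar F$. By Lemma \ref{decay}, $\|G\|_{p-1}\le C\|F\|_p$ and $G-SG=\bar F$. The function $\Phi_1=-\int_0^TP_sG\,\dd s$ satisfies
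\[
 L\Phi_1=G-P_TG=F-c(F)\nu-F',\qquad F'=F(\emp)+P_TG-SG .
\]
Up to a constant, $F'(w)=P_TG(w)-P_TG(zw)$. So $F'$ is bounded, and $|F'(my)-F'(m)|\le\omega_{P_TG}(m)$. By \eqref{bdd}, $F'$ is a prefix function, and $\|F'\|_{p-1}+\|\Phi_1\|_{p-1}\le C\|F\|_p$. This proves (i).

Let $p=5$. Reversing all words preserves the hypotheses, the seminorms and $\lambda$. So Lemma \ref{decay} also holds for an operator of the form
\[
 S'F(w)=P_{T'}F(wz')-P_{T'}F(z').
\]
Apply it to $F'\in\cF_4$. As $F'$ is bounded, the corresponding number $c(F')$ is $0$. Put $G'=\sum_k(S')^k(F'-F'(\emp))$, so that $\|G'\|_3\le C\|F\|_5$.

Every term of this series is a prefix function. By \eqref{prefix} and Lemma \ref{decay}, so is $G'$, and hence so is $P_{T'}G'$. With $\Phi_2=-\int_0^{T'}P_sG'\,\dd s$ we have
\[
 L\Phi_2(w)=F'(w)-F'(\emp)-P_{T'}G'(z')+\bigl[P_{T'}G'(wz')-P_{T'}G'(w)\bigr].
\]
By \eqref{prefix} and \eqref{bdd}, the bracket is $O((1+|w|)^{-3})$. Take $\Phi=\Phi_1+\Phi_2$. \proofend

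\proofof{Proof of Proposition \ref{key}}
\emph{The function $h$.} Since $L^0\nu$ is constant, $\|L\nu\|_5\le C\eps$. Apply Lemma \ref{poisson}(ii) to $F=L\nu$ and put $h=\nu-\Phi$. Then
\[
 h\in\cF_3,\qquad\Lip(h-\nu)\le C\eps\le\frac1{4R},\qquad Lh=c(L\nu)\,\nu+b+O((1+|w|)^{-3}).
\]
If $c(L\nu)>0$, then $Lh\ge\gamma h-C$ for some $\gamma>0$. This gives $P_th\ge\ee^{\gamma t}h-C_t$ and $\lambda\ge\gamma$. In the same way, $c(L\nu)<0$ gives $\lambda<0$. Hence $c(L\nu)=0$. Adding a constant to $h$ yields (i). Below we shall also multiply $h$ by a positive constant.

\emph{The function $V$ belongs to $\cF_2$.} We have $V=\sum_eq_ed_e^2$, where $e$ runs over the occurrences of productions, $q_e$ is the rate, and $d_e$ is the resulting increment of $h$. The $d_e$ are bounded. Suppose that the word is altered on one side of $e$, beyond $j$ unchanged letters. The change of $d_e$ is then a mixed difference of $h$ with a middle word of length $j$. So $d_e^2$ changes by $O((1+j)^{-3})$.

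Now consider $\Delta V(Q)$, and cut $m$ at its midpoint. Pair the occurrences to the left of the cut between the words ending in $y$ and in $y'$. Pair those to the right of the cut between the words beginning with $x$ and with $x'$. Boundedly many occurrences cross the cut. If $|m|>2R$, they lie inside $m$ and can be paired in either way; otherwise they contribute $O(1)$. Thus
\[
 \omega_V(m)\le C\sum_{j\ge(|m|/2-R)^+}(1+j)^{-3}\le C(1+|m|)^{-2}.
\]
By \eqref{lin}, $V$ is also Lipschitz.

\emph{The functional $\pi$.} Since $\liminf h/\nu>0$, we have $c(h)>0$. For $F\in\cF_2$ put $\pi(F)=c(F)/c(h)$. Apply Lemmas \ref{decay} and \ref{poisson}(i) to $F$ and to $h$. They give a Lipschitz $\Phi$ such that
\begin{equation}\label{pi}
 L\Phi=F-\pi(F)h+O(1),\qquad |P_{kT}(F-\pi(F)h)|\le C_F(1+k)^{-2}h+C_{F,k}.
\end{equation}

The first relation determines $\pi(F)$. Indeed, suppose $L\Phi=\gamma h+O(1)$ with $\Phi$ Lipschitz. As $P_th=h+O(t)$, we get
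\[
 P_t\Phi-\Phi=\gamma th+O_t(1),\qquad |P_t\Phi|+|\Phi|\le Ch+O_t(1),
\]
with $C$ independent of $t$. So $|\gamma|t\le C$ for all $t$, and $\gamma=0$.

Consequently $\pi$ is linear, vanishes on the bounded members of $\cF_2$, and satisfies $\pi(LN_u)=0$. By the second relation in \eqref{pi}, $\pi(F)\ge0$ if $F\ge0$. Rescale $h$, keeping $h\ge1$ by adding a constant, so that $\pi(\sum_aN_a)=1$. Put $\pi_u=\pi(N_u)$ and $\sigma^2=\pi(V)$. The functions $N_u-\sum_aN_{au}$ and $N_u-\sum_aN_{ua}$ are bounded. So the $\pi_u$ are the cylinder probabilities of a shift-invariant probability measure. Now \eqref{pi} gives (ii) and (iii), except for the positivity of $\sigma^2$.

\emph{Positivity of $\sigma^2$.} Occurrences of $u$ are destroyed at total rate at most $C_uN_u$. If $a\ne b$ and $B_{ab}>0$, then $LN_b\ge cN_a-CN_b$ with $c>0$. Applying $\pi$ and using irreducibility, we get $\pi_a>0$ for every letter $a$. If $q^0(a\to\emp)>0$ for some $a$, then $V\ge cN_a$, and so $\sigma^2>0$.

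Otherwise, the interior productions of $q^0$ are substitutions of single letters, and $\nu$ is the length. If one such substitution turns $u'$ into $u$, then $LN_u\ge cN_{u'}-CN_u$. Hence $\pi_u>0$ for every word $u$. Let $u$ be the left side of the length-changing production in (A). Before rescaling, that production changes $h$ by at least $1-2R\Lip(h-\nu)\ge\frac12$ in absolute value. Thus $V\ge cN_u$, and again $\sigma^2>0$. \proofend

\proofof{Proof of Proposition \ref{surface}}
If $\lambda>0$, then $\alpha_t^+\ge1$ for all $t$, so Lemma \ref{boot} forces $\alpha_t^->1$ for some $t$. With \eqref{pin}, this shows that in the ball
\[
 \{\lambda<0\}=\bigcup_{t>0}\{\alpha_t^+<1\},\qquad\{\lambda>0\}=\bigcup_{t>0}\{\alpha_t^->1\}.
\]
For two grammars $q$ and $q'$, Lemma \ref{basic}(i) gives
\[
 |P_t\nu-P'_t\nu|=\Bigl|\int_0^tP_s(L-L')P'_{t-s}\nu\,\dd s\Bigr|\le C_t\|q-q'\|_1(1+\nu).
\]
So $\alpha_t^\pm$ are continuous in $q$, and both sets are open.

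The generator $L_s$ of $q_s$ satisfies $L_s\nu=(s+O(\eps))\nu+O(1)$, so $\lambda(q_s)=s+O(\eps)$. By connectedness, some $q_s$ is critical, and then $s=O(\eps)$. Take its function $h$ from Proposition \ref{key}(i). For $s'>s$ we have $L_{s'}h\ge L_sh+c(s'-s)|w|$, so $q_{s'}$ is supercritical. This proves uniqueness. \proofend

\section{Convergence to a diffusion}\label{AD}

Equation \eqref{SDE} is well posed on $\RR$ by the Yamada--Watanabe theorem. The following is therefore a special case of Ethier and Kurtz \cite[Theorem 7.4.1]{EK}.

\begin{Thm}\label{EK}
Let $Z^n=Z^n_0+A^n+\mathcal M^n$, where $Z_0^n\to x_0$, the process $A^n$ is continuous and adapted, and $\mathcal M^n$ is a locally square integrable martingale starting from $0$. Suppose that $\langle\mathcal M^n\rangle$ is continuous and that the jumps of $\mathcal M^n$ are bounded by constants tending to $0$. If
\[
 A^n_t-\beta t\to0\qquad\text{and}\qquad\langle\mathcal M^n\rangle_t-\sigma^2\int_0^t(Z^n_s)^+\,\dd s\to0
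\]
in probability, uniformly on bounded intervals, then $Z^n$ converges weakly to the solution of \eqref{SDE}.
\end{Thm}

\end{document}
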